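\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Cons}[Lem]{Construction}

\newcommand{\ol}{\overline}
\newcommand{\col}{\colon}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\ol{\mathcal M}_{g,n}}
\newcommand{\J}{\ol{\mathcal J}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\supp}{supp}

\title[Integral cohomology of universal compactified Jacobians]{The invariance of the integral cohomology of universal compactified Jacobians via torus actions}
\author{Claude}
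\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\J\to\Mb$ be a fine compactified universal Jacobian. Its rational cohomology is known to be independent of the degree and of the stability condition. We prove that the same holds for its integral cohomology, torsion included. Two such Jacobians are related by rational maps of the form $L\mapsto L^{\otimes N}\otimes M$. We show that the closure of the graph identifies their direct images on $\Mb$ as soon as $N$ is inverted. The proof uses the equivariant cohomology of a locally defined torus action to reduce from stable curves to irreducible ones. For $n\ge1$ the same correspondence identifies the integral Chow groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History and motivation}
The universal Jacobian over $\M_{g,n}$ has many modular compactifications. The first one, for $n=0$, was built by Caporaso \cite{C}. With marked points, Melo \cite{M} and Kass and Pagani \cite{KP} obtained large families of them, starting from the work of Esteves \cite{Es}. Pagani and Tommasi \cite{PT} described all the fine ones by stability conditions, and a full classification is given in \cite{FPV}.

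These smooth proper stacks really depend on the choices. Their cohomology rings vary with the stability condition \cite{BMSY}. For $n=0$ and large $g$, even their birational type varies with the degree \cite{BFV}. Nevertheless, their rational cohomology groups depend only on $g$ and $n$. This follows from the support theorem of Migliorini, Shende and Viviani \cite{MSV}, and it is the subject of a recent paper by Pandharipande, Petersen, Schmitt and Wood \cite{PPSW}.

It is natural to ask whether the invariance survives with integer coefficients. The decomposition theorem, on which the support theorem rests, gives no information on torsion. When $n=0$ there is also no sequence of flops to follow. To our knowledge the question was open, and we answer it in the affirmative.

\subsection{The results}
We work over $\C$, with $g\ge1$ and $2g-2+n>0$. The cohomology of a stack always means that of the stack itself, and not that of its coarse space. Let $\pi\col\J\to\Mb$ and $\pi'\col\J'\to\Mb$ be fine compactified universal Jacobians of arbitrary degrees $d$ and $d'$. We do not assume that they are projective, or that they come from polarizations.

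\begin{Thm*}[\ref{thm:main}]
For every $i$, the groups $H^i(\J,\Z)$ and $H^i(\J',\Z)$ are isomorphic. The same is true after any base change of finite type on $\Mb$.
\end{Thm*}

We deduce this from a statement on sheaves. Let $N$ be a positive integer and $M$ a line bundle of relative degree $d'-Nd$ on the universal curve. The rule $L\mapsto L^{\otimes N}\otimes M$ defines a rational map $\J\dashrightarrow\J'$.

\begin{Thm*}[\ref{thm:sheaf}]
The closure of the graph of this map induces an isomorphism
\[
R\pi'_*\Z[1/N]\longrightarrow R\pi_*\Z[1/N].
\]
\end{Thm*}

The integer $N$ can be chosen prime to any given prime, which yields the first theorem. For $n=0$ one cannot avoid arguing one prime at a time, since $R\pi_*\Z$ and $R\pi'_*\Z$ need not be isomorphic (Proposition \ref{prop:sharp}). For $n\ge1$ we can take $N=1$, and more is true.

\begin{Thm*}[\ref{thm:chow}]
If $N=1$, the closure of the graph is an invertible correspondence over $\Mb$ with integer coefficients. In particular, for $n\ge1$ the integral Chow groups of $\J$ and $\J'$ are isomorphic.
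\end{Thm*}

The heart of the proof is Proposition \ref{prop:inj}. Near a stable curve, a compact torus acts on the compactified Jacobian. We show that an equivariant cohomology class of the local family is determined by its restrictions to the fibers over irreducible curves. The cohomology of such a fiber embeds in that of a smooth fiber, where our rational map is an isogeny.

Section \ref{sec:prelim} contains the definitions and constructs the correspondence. Section \ref{sec:torus} studies the torus action, and Section \ref{sec:proof} proves the invariance. Section \ref{sec:app} treats Chow groups and the limits of the results. Section \ref{sec:comparison} relates our arguments to the literature.

\section{Compactified Jacobians and correspondences}\label{sec:prelim}

\subsection{Sheaves on nodal curves}\label{sec:sheaves}
Let $C$ be a connected nodal curve. We write $J(C)$ for the connected group of line bundles having degree zero on every component. For a set $S$ of nodes, let $\nu_S\col C^S\to C$ be the normalization at $S$.

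Every torsion-free rank-$1$ sheaf $I$ on $C$ has the form $\nu_{S*}L$. Here $S$ is the set of nodes where $I$ is not locally free, and $L$ is a line bundle, unique up to isomorphism. The sheaf $I$ is simple if and only if $C^S$ is connected. In this case its stabilizer under tensor product by $J(C)$ is
\begin{equation}\label{eq:stab}
\ker\bigl(J(C)\to J(C^S)\bigr)=(\C^*)^S,
\end{equation}
where the factor indexed by a node changes the gluing at that node.

If $C$ is irreducible, the torsion-free rank-$1$ sheaves of degree $d$ are parametrized by an irreducible projective variety $\ol J^d(C)$; see \cite{AK}.

\subsection{Universal compactified Jacobians}
Consider the stack of stable $n$-pointed curves of genus $g$ with a simple torsion-free rank-$1$ sheaf of degree $d$. We rigidify by the scalar automorphisms of the sheaf, so that this stack is representable over $\Mb$.

\begin{Def}
A \emph{fine compactified universal Jacobian of degree $d$} is a nonempty open substack $\J$ of this stack such that $\pi\col\J\to\Mb$ is proper.
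\end{Def}

The only consequence of the classification that we use is the following: if $n=0$ and such a stack exists, then
\begin{equation}\label{eq:coprime}
\gcd(d-g+1,2g-2)=1.
\end{equation}
See \cite{PT,FPV}.

We also use the deformation theory of sheaves on nodal curves \cite{CKV}. Let $I$ be a point of $\J$ which fails to be locally free exactly at $S$. Take coordinates on a chart of $\Mb$ that include smoothing parameters $t_e$ for the nodes $e\in S$. Then there are local analytic coordinates on $\J$ at $I$, consisting of
\begin{equation}\label{eq:coord}
(x_e,y_e)_{e\in S},\qquad z=(z_1,\dots,z_{g-|S|})
\end{equation}
and of the remaining coordinates of the base, in which $t_e=x_ey_e$. The sheaves which are not locally free at $e$ form the locus $x_e=y_e=0$. Hence $\J$ is smooth, the fibers of $\pi$ have dimension $g$, and the locus over $\M_{g,n}$ is dense.

\begin{Lem}\label{lem:basic}
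Let $\J_C$ be the fiber of $\pi$ over a stable curve $C$.
\begin{enumerate}
\item If $C$ is irreducible, then $\J_C=\ol J^d(C)$.
\item The fiber $\J_C$ is invariant under $J(C)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The map $\pi$ is proper and dominant, so $\J_C$ is nonempty. In (1) it is open and closed in the connected variety $\ol J^d(C)$.

For (2), let $V\subset J(C)$ be the set of those $\xi$ such that $\xi\otimes\J_C\subset\J_C$. The pairs $(\xi,I)$ with $\xi\otimes I\notin\J_C$ form a closed subset of $J(C)\times\J_C$. Since $\J_C$ is proper, $V$ is Zariski open. It contains the identity and is closed under products, so $V=V\cdot V=J(C)$.
\end{proof}

\subsection{The multiplication correspondence}
From now on we fix fine compactified universal Jacobians $\pi\col\J\to\Mb$ and $\pi'\col\J'\to\Mb$ of degrees $d$ and $d'$. A pair $(N,M)$ is \emph{admissible} if $N$ is a positive integer and $M$ is a line bundle of relative degree $d'-Nd$ on the universal stable curve.

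\begin{Lem}\label{lem:N}
For every prime $p$ there is an admissible pair with $p\nmid N$. If $n\ge1$, there is one with $N=1$.
\end{Lem}

\begin{proof}
If $n\ge1$, take $N=1$ and let $M$ be given by $d'-d$ times the first marked point.

Assume $n=0$. By \eqref{eq:coprime}, the integers $\chi=d-g+1$ and $\chi'=d'-g+1$ are units modulo $2g-2$. By the Chinese remainder theorem there is $N>0$, prime to $p$, with $N\chi\equiv\chi'\pmod{2g-2}$. This $N$ is odd, so $N(g-1)\equiv g-1$ and $Nd\equiv d'\pmod{2g-2}$. We take for $M$ a power of the relative dualizing sheaf.
\end{proof}

\begin{Cons}\label{cons:corr}
Let $a\col Y\to X$ be a proper map to an oriented manifold of real dimension $m$, and let $[Y]$ be a Borel--Moore class of degree $m$. This class is a morphism $\Z_Y\to a^!\Z_X$. By adjunction it gives a pushforward $Ra_*\Z_Y\to\Z_X$. The pushforward is compatible with restriction to open subsets of $X$ and with products by oriented manifolds.

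Given an admissible pair $(N,M)$, let
\[
\mathcal Y\subset\J\times_{\Mb}\J'
\]
be the closure of the graph of the morphism $L\mapsto L^{\otimes N}\otimes M$, which is defined over $\M_{g,n}$. The two projections of $\mathcal Y$ are proper and representable, and $\mathcal Y$, $\J$, $\J'$ have the same dimension. We pull back by one projection and push forward by the other, using the fundamental class of $\mathcal Y$. With $\Lambda:=\Z[1/N]$, this gives
\[
\Phi\col R\pi'_*\Lambda\to R\pi_*\Lambda
\qquad\text{and}\qquad
\Phi'\col R\pi_*\Lambda\to R\pi'_*\Lambda.
\]
\end{Cons}

\begin{Lem}\label{lem:smooth}
Over a smooth curve, $\Phi\Phi'$ and $\Phi'\Phi$ act on the cohomology of the fibers as multiplication by $N^{2g}$.
\end{Lem}

\begin{proof}
After a suitable choice of origins, the map between the fibers is multiplication by $N$ on the Jacobian. It is a covering of degree $N^{2g}$, so pullback followed by pushforward is $N^{2g}$. The pullback is $N^i$ on $H^i$, hence invertible over $\Lambda$. Therefore the other composition is $N^{2g}$ too.
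\end{proof}

\section{The torus action near a stable curve}\label{sec:torus}

Throughout this section we fix a stable pointed curve with dual graph $\Gamma$. We let $U$ be a small polydisc in a chart of $\Mb$ centered at this curve, whose coordinates include the smoothing parameters $t_e$, for $e\in E(\Gamma)$. We write $\mathcal C\to U$ for the family of curves and $X\to U$ for the pullback of $\J$. Their fibers over $b\in U$ are $C_b$ and $X_b$.

For $S\subset E(\Gamma)$ we set
\[
U_S:=\{t_e=0\text{ for all }e\in S\}\subset U.
\]
For $x\in X$, let $S(x)$ be the set of nodes where the corresponding sheaf is not locally free. We set
\[
Z_S:=\{x\in X;\ S\subset S(x)\}.
\]
This is a closed submanifold of $X$ lying over $U_S$. Since our sheaves are simple, $Z_S$ is empty unless $\Gamma\setminus S$ is connected.

If $\Gamma\setminus S$ is connected, we choose $b_S\in U_S$ with $t_e\neq0$ for every $e\notin S$. The dual graph of $C_{b_S}$ is obtained by contracting all the edges outside $S$. Hence $C_{b_S}$ is \emph{irreducible}.

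\subsection{The action and its stabilizers}

\begin{Cons}\label{cons:torus}
Near the node $e$, the family $\mathcal C$ has an equation $vw=t_e$. We map this neighborhood onto the edge $e$ by a truncation of the function $|v|^2-|w|^2$, and we map the remaining pieces of $\mathcal C$ to the corresponding vertices. This gives a continuous map $\mathcal C\to\Gamma$. Its restriction to each fiber is surjective on fundamental groups.

By pullback, the compact torus
\[
T:=H^1(\Gamma,U(1))
\]
parametrizes flat unitary line bundles on $\mathcal C$. By Lemma \ref{lem:basic}, tensor product defines a smooth action of $T$ on $X$ by biholomorphisms over $U$. We orient $\Gamma$, and let $T_S\subset T$ be the image of the group $U(1)^S$ of cochains supported on $S$. On a fiber over $U_S$, this group changes the gluings at the nodes in $S$.
\end{Cons}

\begin{Lem}\label{lem:stab}
The stabilizer in $T$ of a point $x\in X$ is $T_{S(x)}$, and $U(1)^{S(x)}\to T_{S(x)}$ is an isomorphism.
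\end{Lem}

\begin{proof}
Let $x\in X_b$. By the maximum principle, a holomorphic section of a flat unitary line bundle on $C_b$ is flat. As $\pi_1(C_b)\to\pi_1(\Gamma)$ is onto, the map $T\to J(C_b)$ is injective. By \eqref{eq:stab}, the stabilizer is a compact subgroup of $(\C^*)^{S(x)}$. It contains the maximal compact subgroup $U(1)^{S(x)}$, and so it equals it.
\end{proof}

\subsection{The orbit space}
Set $Q:=X/T$ and $Q_S:=Z_S/T$. Although $X\to U$ has singular fibers, the singularities disappear in the quotient.

\begin{Prop}\label{prop:bundle}
For every $S$, the map $Q_S\to U_S$ is a topological fiber bundle. In particular, the restriction from $Q_S$ to any of its fibers is an isomorphism in cohomology.
\end{Prop}

\begin{proof}
The map is proper. A proper map which is, locally on the source, the projection from a product with a Euclidean space is a fiber bundle \cite[\S6]{S}. So it is enough to describe the map near the orbit of a point $x\in Z_S$. Put $F:=S(x)$, and take the coordinates \eqref{eq:coord} at $x$.

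We first linearize the action of $T_F$. This connected group preserves the divisor $t_e=0$, and hence each of its two branches, for $e\in F$. Thus it multiplies $x_e$ by units, whose values at $x$ define a character $\chi_e$ of $T_F$. We replace $x_e$ by the average
\[
\int_{T_F}\chi_e(\tau)^{-1}\tau^*x_e\,d\tau,
\]
which is $x_e$ times a unit, and then we replace $y_e$ by $t_e/x_e$. We also replace each $z_j$ by its average. This does not change $z_j$ on $Z_F$, which is fixed by $T_F$, so we still have coordinates. Now $T_F$ acts on $(x_e,y_e)$ by $(\chi_e,\chi_e^{-1})$ and fixes all the other coordinates.

Let $e,e'\in F$ be distinct. The circle $T_{\{e'\}}$ fixes $Z_{\{e'\}}$, on which $x_e$ is not identically zero. Hence $\chi_e$ is trivial on $T_{\{e'\}}$. It follows that the kernel of $\chi_e$ on $T_{\{e\}}$ acts trivially near $x$. This kernel is then trivial, because the action is free over smooth curves. So $\chi_e$ is the $e$-th coordinate of $T_F=U(1)^F$, or its inverse.

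The orbit of $x$ lies in a fiber of $Z_F\to U_F$, that is, in the space of the coordinates $z$. Let $W$ be a real linear complement to the tangent space of the orbit in this space. The submanifold $\Sigma:=\{z\in W\}$ is invariant under $T_F$ and complementary to the orbit. By the slice theorem, $Q$ is locally $\Sigma/T_F$.

For the circle action on $\C^2$ with weights $(1,-1)$, the map
\[
\C^2/U(1)\longrightarrow\R\times\C,\qquad
(x_e,y_e)\longmapsto(r_e,t_e):=(|x_e|^2-|y_e|^2,\,x_ey_e)
\]
is a homeomorphism. Hence $Q\to U$ is locally the projection $\R^F\times W\times U\to U$. In this chart $Q_S$ is given by $r_e=t_e=0$ for $e\in S$. So $Q_S\to U_S$ is locally the projection from $\R^{F\setminus S}\times W\times U_S$.
\end{proof}

\begin{Lem}\label{lem:onto}
For every $S$, the restriction $H^*(Q,\Z)\to H^*(Q_S,\Z)$ is surjective.
\end{Lem}

\begin{proof}
We may assume that $\Gamma\setminus S$ is connected. Put $b:=b_S$ and $A:=Z_S\cap X_b$. By Proposition \ref{prop:bundle}, it suffices to show that $H^*(Q,\Z)\to H^*(A/T,\Z)$ is onto.

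By Lemma \ref{lem:basic}, $A$ is a torsor under the Jacobian of the normalization of $C_b$. The compact torus $K:=H^1(C_b,U(1))$ contains $T$ and acts transitively on $A$ with stabilizer $T_S$. Hence an orbit map identifies $K/T$ with $A/T$.

Over a small connected neighborhood of $b$, the family of curves retracts onto $C_b$. So the flat line bundles in $K$ extend, and $K$ acts on the part of $X$ over this neighborhood, extending the action of $T$. This part of $X$ is connected. Therefore the orbit maps $K/T\to Q$ at its various points are homotopic.

Take a point over a nearby smooth curve $C_t$. As $H_1(C_t,\Z)\to H_1(C_b,\Z)$ is onto, the orbit map embeds $K/T$ as a subtorus of
\[
X_t/T\cong H^1(C_t,U(1))/T.
\]
A subtorus is a direct factor, so restriction to it is surjective in cohomology. We conclude because $H^*(Q,\Z)=H^*(X_t/T,\Z)$, by Proposition \ref{prop:bundle}.
\end{proof}

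\subsection{Equivariant cohomology}
The multiplication map is equivariant only if $\tau\in T$ acts on its target as $\tau^N$. We call this the \emph{$N$-twisted action}. It has the same orbits as the original one. Recall that $\Lambda=\Z[1/N]$.

\begin{Prop}\label{prop:inj}
Let $T$ act on $X$ either as in Construction \ref{cons:torus} or by the $N$-twisted action. Then the restriction map
\[
H^*_T(X,\Lambda)\longrightarrow\bigoplus_S H^*_T(X_{b_S},\Lambda)
\]
is injective, where $S$ runs through the sets of edges such that $\Gamma\setminus S$ is connected.
\end{Prop}

\begin{proof}
Consider the multiplicative Leray spectral sequence of the map from the Borel construction to the orbit space:
\[
E_2^{i,j}=H^i(Q,\mathcal H^j)\Longrightarrow H_T^{i+j}(X,\Lambda).
\]
By the slice theorem, the stalk of $\mathcal H^*$ at the orbit of $x$ is the cohomology of the classifying space of the stabilizer of $x$. The maps to nearby stalks are the restrictions to the nearby stabilizers. By Lemma \ref{lem:stab}, this stalk is
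\[
\Lambda[u_e;\ e\in S(x)],\qquad\deg u_e=2,
\]
where $u_e$ is the class of the $e$-th coordinate character. This holds for the twisted action too. Indeed, its stabilizer is an extension of $T_{S(x)}$ by the $N$-torsion of $T$, whose order is invertible in $\Lambda$.

If $y$ is close to $x$, then $u_e$ restricts to $u_e$ when $e\in S(y)$, and to zero otherwise. So $u_e$ defines a global section of $\mathcal H^2$ supported on $Q_{\{e\}}$. Comparing stalks, we get
\[
\mathcal H^*=\bigoplus_{m\in\Z_{\ge0}^{E(\Gamma)}}\Lambda_{Q_{\supp(m)}}\cdot u^m,
\]
and hence
\begin{equation}\label{eq:E2}
E_2=\bigoplus_m H^*(Q_{\supp(m)},\Lambda)\cdot u^m.
\end{equation}

We claim that the spectral sequence degenerates. By Lemma \ref{lem:onto}, the ring $E_2$ is generated by the classes $u_e$ and by the bottom row $H^*(Q,\Lambda)$. All differentials vanish on the bottom row. The odd rows are zero, so the only possible differential on $u_e$ is $d_3u_e\in H^3(Q,\Lambda)$. Restrict to a fiber $X_t$ over a smooth curve. There $u_e=0$, so $d_3u_e$ restricts to zero on $X_t/T$. By Proposition \ref{prop:bundle} we get $d_3u_e=0$, proving the claim.

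For $b\in U$, the spectral sequence of $X_b$ has the description \eqref{eq:E2}, with each $Q_F$ replaced by its fiber over $b$. By Proposition \ref{prop:bundle}, restriction is an isomorphism on the summands with $b\in U_{\supp(m)}$. The other summands of the target are zero. Hence restriction is surjective on $E_2$, and the spectral sequence of $X_b$ degenerates as well.

Finally, each nonzero summand of \eqref{eq:E2} maps isomorphically to the summand with the same index $m$ for the fiber over $b_{\supp(m)}$. So the map of the statement is injective on the associated graded groups. The filtrations are finite in each degree, and the result follows.
\end{proof}

\begin{Exa}
Consider two smooth rational curves meeting at three nodes. Then $T$ has dimension $2$, and the fibers of $Q\to U$ are two-dimensional tori. The fibers of $Q_{\{e\}}$ are circles, those of $Q_{\{e,e'\}}$ are points, and $Q_{E(\Gamma)}$ is empty. By \eqref{eq:E2}, the groups $H^i_T(X,\Z)$ are free, with Poincar\'e series
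\[
(1+q)^2+\frac{3q^2(1+q)}{1-q^2}+\frac{3q^4}{(1-q^2)^2}.
\]
The three terms are detected by a smooth curve, by three irreducible curves with one node, and by three irreducible curves with two nodes.
\end{Exa}

\section{The invariance of the cohomology}\label{sec:proof}

\subsection{Irreducible curves}
We need the local invariant cycle theorem \cite[Corollaire 6.2.9]{BBD}, in the following form. Let $f\col V\to B$ be a projective morphism of smooth varieties, smooth over a dense open subset $B^\circ$. Let $D$ be a small ball around $b\in B$, and let $t\in D\cap B^\circ$. Then $H^*(V_b,\Q)$ surjects onto the invariants of $\pi_1(D\cap B^\circ,t)$ in $H^*(V_t,\Q)$.

\begin{Lem}\label{lem:irr}
If $C_b$ is irreducible and $C_t$ is a nearby smooth curve, then the specialization map $H^*(X_b,\Z)\to H^*(X_t,\Z)$ is injective.
\end{Lem}

\begin{proof}
Let $\delta$ be the number of nodes of $C_b$. By Section \ref{sec:sheaves} and Lemma \ref{lem:basic}, the variety $X_b$ has one stratum for each set $S$ of nodes. This stratum is a torsor under $J(C_b^S)$, so it is homeomorphic to
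\[
\R^{\delta-|S|}\times(S^1)^{2(g-\delta)+\delta-|S|}.
\]
Using cohomology with compact supports, we find for every field $k$ that
\begin{equation}\label{eq:betti}
\dim_kH^*(X_b,k)\le\sum_S4^{g-\delta}2^{\delta-|S|}=4^{g-\delta}3^\delta.
\end{equation}

Since $C_b$ is irreducible, its vanishing cycles are part of a symplectic basis. So
\[
H^1(X_t,\Q)=V_0\oplus V_1\oplus\dots\oplus V_\delta,
\]
with $\dim V_j=2$ for $j\ge1$, and the monodromy around the $j$-th node is a transvection on $V_j$ and the identity on the other summands. A transvection has a three-dimensional space of invariants in $\bigwedge^*V_j$. Hence the invariants in $H^*(X_t,\Q)=\bigotimes_j\bigwedge^*V_j$ have dimension $4^{g-\delta}3^\delta$.

By the local invariant cycle theorem, \eqref{eq:betti} is an equality for $k=\Q$, and specialization is injective over $\Q$. By \eqref{eq:betti} for $k=\mathbb F_p$ and universal coefficients, $H^*(X_b,\Z)$ has no $p$-torsion for any $p$. The lemma follows.
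\end{proof}

\begin{Cor}\label{cor:irr}
Over an irreducible curve, $\Phi\Phi'$ and $\Phi'\Phi$ act on the cohomology of the fibers as multiplication by $N^{2g}$.
\end{Cor}

\begin{proof}
Morphisms of sheaves commute with specialization. Apply Lemma \ref{lem:smooth}, and Lemma \ref{lem:irr} to both $\J$ and $\J'$.
\end{proof}

\subsection{The local comparison}
We can now treat arbitrary stable curves.

\begin{Thm}\label{thm:sheaf}
For every admissible pair $(N,M)$, the morphisms
\[
\Phi\col R\pi'_*\Z[1/N]\to R\pi_*\Z[1/N]
\qquad\text{and}\qquad
\Phi'\col R\pi_*\Z[1/N]\to R\pi'_*\Z[1/N]
\]
are isomorphisms.
\end{Thm}

\begin{proof}
It is enough to show that $\Phi\Phi'$ and $\Phi'\Phi$ are isomorphisms on stalks. Keep the notation of Section \ref{sec:torus}, and let $X'$ and $Y$ be the pullbacks of $\J'$ and $\mathcal Y$ to $U$. The polydisc $U$ can be taken arbitrarily small. So it suffices to prove that the two compositions are automorphisms of $H^*(X,\Lambda)$ and $H^*(X',\Lambda)$, respectively.

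We begin by making them equivariant. Let $T$ act on $X$ as in Construction \ref{cons:torus}, and on $X'$ by the $N$-twisted action. The graph of the multiplication map is invariant, and so is its closure $Y$. Choose $k$ with $2k>\dim_\R X$. Write $T\cong U(1)^r$ and set
\[
E:=(S^{2k+1})^r,\qquad P:=E/T=(\C\mathbb P^k)^r.
\]
For a $T$-space $Z$, put $Z_T:=(Z\times E)/T$. Then $H^i(Z_T,\Lambda)=H^i_T(Z,\Lambda)$ for $i\le2k$.

The spaces $X_T$ and $X'_T$ are oriented manifolds, proper over $U\times P$. Let $\mathcal K$ and $\mathcal K'$ be the derived direct images of $\Lambda$ from them to $U\times P$. The space $Y_T$ is a bundle over $P$ with fiber $Y$, so it has a fundamental class. Construction \ref{cons:corr} gives morphisms $\mathcal K'\to\mathcal K$ and $\mathcal K\to\mathcal K'$. Over a ball in $P$ on which $E$ is trivialized, they are the pullbacks of $\Phi$ and $\Phi'$.

Let $\Psi\col\mathcal K\to\mathcal K$ be their composition, and put $\varepsilon:=\Psi-N^{2g}$. Suppose that $C_b$ is irreducible. The cohomology sheaves of $\mathcal K|_{\{b\}\times P}$ lie in degrees $0,\dots,2g$, and $\varepsilon$ vanishes on them by Corollary \ref{cor:irr}. By the hypercohomology spectral sequence, $\varepsilon^{2g+1}$ vanishes on
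\[
H^*(\{b\}\times P,\mathcal K)=H^*((X_b)_T,\Lambda).
\]
Restriction from $U\times P$ to $\{b\}\times P$ commutes with $\varepsilon$. Applying this to the points $b_S$ and using Proposition \ref{prop:inj}, we find that $\varepsilon^{2g+1}$ vanishes on $H^i(X_T,\Lambda)$ for $i\le2k$. As $N$ is invertible in $\Lambda$, the operator $\Psi=N^{2g}+\varepsilon$ is an automorphism of these groups.

We now forget the action. Let $\mathcal D$ be the derived direct image on $P$ of a cone of $\Psi$. We have just shown that
\begin{equation}\label{eq:vanish}
H^i(P,\mathcal D)=0\qquad\text{for }i\le2k-1.
\end{equation}
The cohomology sheaves of $\mathcal D$ are locally constant, and hence constant, because $P$ is simply connected. Their stalks are the cohomology groups of the cone of $\Phi\Phi'$ on $R\Gamma(X,\Lambda)$. In particular they vanish in degrees above $\dim_\R X$.

Suppose that one of these sheaves is nonzero, and let $j$ be the least degree in which this happens. Then $j\le2k-1$ and
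\[
H^j(P,\mathcal D)=H^0(P,\mathcal H^j(\mathcal D))\ne0,
\]
which contradicts \eqref{eq:vanish}. Hence $\Phi\Phi'$ is an automorphism of $H^*(X,\Lambda)$.

The same argument on $\mathcal K'$, using the twisted case of Proposition \ref{prop:inj}, shows that $\Phi'\Phi$ is an automorphism of $H^*(X',\Lambda)$.
\end{proof}

\subsection{The universal comparison}

\begin{Thm}\label{thm:main}
Let $\J$ and $\J'$ be fine compactified universal Jacobians over $\Mb$, of arbitrary degrees. Let $B\to\Mb$ be a morphism from a Deligne--Mumford stack of finite type over $\C$. For every $i$ there is an isomorphism of groups
\[
H^i(\J\times_{\Mb}B,\Z)\cong H^i(\J'\times_{\Mb}B,\Z).
\]
In particular, $H^i(\J,\Z)$ depends only on $g$, $n$ and $i$.
\end{Thm}

\begin{proof}
Fix a prime $p$. By Lemma \ref{lem:N} there is an admissible pair with $p\nmid N$. By Theorem \ref{thm:sheaf} and proper base change, the two groups become isomorphic after localization at $p$. They are finitely generated, so they have the same rank and isomorphic $p$-primary torsion. Since $p$ is arbitrary, they are isomorphic.
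\end{proof}

Let $\operatorname{Hdg}^i(\J)\subset H^{2i}(\J,\Z)$ be the group of classes whose complexification has type $(i,i)$. Let $\operatorname{Alg}^i(\J)$ be the image in it of the integral Chow group $\CH^i(\J)$ of \cite{EG}. The quotient measures the failure of the integral Hodge conjecture.

\begin{Cor}
The group $\operatorname{Hdg}^i(\J)/\operatorname{Alg}^i(\J)$ depends only on $g$, $n$ and $i$, up to isomorphism.
\end{Cor}

\begin{proof}
Localize at $p$ and choose $N$ prime to $p$. Being induced by algebraic correspondences, $\Phi$ and $\Phi'$ preserve Hodge classes and algebraic classes. The inverse of an automorphism of a finitely generated module is a polynomial in that automorphism. Hence $\Phi^{-1}=(\Phi'\Phi)^{-1}\Phi'$ also preserves both kinds of classes. So the quotients are isomorphic at every prime, and they are finitely generated.
\end{proof}

\section{Chow groups and further problems}\label{sec:app}

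\subsection{The pointed case}
When $N=1$, the correspondence can be inverted at the level of cycles. We first record where it is supported.

\begin{Lem}\label{lem:support}
Assume $N=1$, and let $(I,I')$ be a point of $\mathcal Y$ over a curve $C$. Then $I\otimes M$ and $I'$ have isomorphic restrictions to the smooth locus of $C$, as algebraic line bundles.
\end{Lem}

\begin{proof}
Choose an arc $\operatorname{Spec}\C[[t]]\to\mathcal Y$ through the given point, whose generic point lies over $\M_{g,n}$. It gives a smoothing of $C$ with two sheaves, extending $I\otimes M$ and $I'$, which are isomorphic on the generic fiber.

Remove the nodes of $C$ from the total space. On the resulting regular surface the two sheaves are invertible, so they differ by a divisor supported on the special fiber. The components of this fiber are now disjoint, and each is defined by $t$ in a neighborhood. Hence the line bundle of that divisor is trivial on the special fiber.
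\end{proof}

\begin{Thm}\label{thm:chow}
If $N=1$, then $\mathcal Y$ and its transpose are mutually inverse correspondences over $\Mb$ with integer coefficients. In particular, if $n\ge1$, then $\CH^i(\J)\cong\CH^i(\J')$ for every $i$.
\end{Thm}

\begin{proof}
By \cite{EG}, in a bounded range of codimensions we may replace $\Mb$ by a smooth algebraic space $B$ which is open in a vector bundle over it. We pull everything back to $B$ without changing the notation. Put $D:=\dim B+g=\dim\J$.

The composition of $\mathcal Y$ with its transpose is defined by refined intersection along the diagonal of $\J'$, as in \cite{CH}. It is a class in $\CH_D(W)$, where $W\subset\J\times_B\J$ is the image of $\mathcal Y\times_{\J'}\mathcal Y$.

Over the open set of irreducible curves, tensoring by $M$ is an isomorphism, by Lemma \ref{lem:basic}. There $W$ is the diagonal, and the composition is the diagonal with multiplicity one. It remains to see that the rest of $W$ has dimension less than $D$.

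Let $C$ have dual graph $\Gamma$, and fix $I_1\in\J_C$. By Lemma \ref{lem:support}, if $(I_1,I_2)\in W$, then $I_1$ and $I_2$ agree on the smooth locus of $C$. So their pullbacks to the normalization, modulo torsion, differ by a divisor supported over the nodes. There are countably many such divisors. Once this divisor and the set $S$ where $I_2$ is not locally free are fixed, the sheaf $I_2$ varies in a torsor under $H^1(\Gamma\setminus S,\C^*)$.

It follows that the fiber of $W$ over $I_1$ has dimension at most $b_1(\Gamma)$. The curves with dual graph $\Gamma$ form a stratum of codimension $|E(\Gamma)|$. The part of $W$ over it has dimension at most
\[
\dim B-|E(\Gamma)|+g+b_1(\Gamma)=D+1-|V(\Gamma)|.
\]
This is less than $D$ when $C$ is reducible. Hence the composition is the diagonal. The other composition is handled symmetrically, and the last assertion follows from Lemma \ref{lem:N}.
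\end{proof}

\subsection{The need to invert $N$}
For $n=0$, the isomorphisms of Theorem \ref{thm:main} cannot in general be obtained from an isomorphism of integral direct images.

\begin{Prop}\label{prop:sharp}
Let $n=0$. If $R\pi_*\Z\cong R\pi'_*\Z$, then $d\equiv\pm d'\pmod{g-1}$.
\end{Prop}

\begin{proof}
Restrict to $\M_g$, and let $\mathbb H$ be the local system of first homology groups of the curves. The degree-$d$ Jacobian is a torsor under $\mathbb H_\R/\mathbb H$. Its topological class is $d\mu\in H^2(\M_g,\mathbb H)$, where $\mu$ is the class of the degree-one Jacobian. Up to sign, this is the extension class of $\tau_{\le1}R\pi_*\Z$ in $\operatorname{Ext}^2(\mathbb H^\vee,\Z)$. The only automorphisms of $\Z$ and $\mathbb H^\vee$ are $\pm1$, since the monodromy group is $\operatorname{Sp}_{2g}(\Z)$. Hence $(d\mp d')\mu=0$ for some choice of sign.

Let $C$ be a connected cyclic \'etale cover of a genus-$2$ curve, with group $G$ of order $g-1$. Restrict our equality along $BG\to\M_g$. As
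\[
H^2(G,H_1(C,\Z))=H^1(G,J(C)),
\]
the torsor $\Pic^{d\mp d'}(C)$ has a point fixed by $G$. An invariant line bundle for a cyclic group admits a linearization, so it descends to $C/G$. Its degree is therefore divisible by $g-1$.
\end{proof}

\begin{Exa}
For $g=6$, Caporaso's compactified Jacobians of degrees $6$ and $8$ are fine. They have isomorphic integral cohomology groups by Theorem \ref{thm:main}. By Proposition \ref{prop:sharp}, their integral direct images on $\ol\M_6$ are not isomorphic.
\end{Exa}

\subsection{Two open questions}
We do not know whether $\mathcal Y$ identifies the Chow groups with coefficients in $\Z[1/N]$ when $N>1$. Nor do we know whether Theorem \ref{thm:main} holds for the coarse moduli spaces. Construction \ref{cons:corr} uses integral Poincar\'e duality, which fails at quotient singularities.

\section{Comparison with previous works}\label{sec:comparison}

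The closest results are \cite{MSV} and \cite{PPSW}. The support theorem of \cite{MSV} recovers $R\pi_*\Q$ from its restriction to the smooth curves. The paper \cite{PPSW} relates the invariance of the rational cohomology to the combinatorics of the boundary, and discusses its analogues for derived categories, orbifold cohomology and higher rank. In \cite{BMSY} it is shown that the rational cohomology ring becomes independent of the stability condition after passing to the graded ring of the perverse filtration. We claim no novelty for any statement with rational coefficients. Our contribution concerns the torsion, and in particular the dependence on the degree for $n=0$.

For moduli spaces of Higgs bundles, Groechenig and Shen \cite{GS} obtain integral statements by proving that the cohomology is torsion-free. That route is not available for $\J$. It has nontrivial finite stabilizers, and so it has torsion in its cohomology in arbitrarily large degrees. We use torsion-freeness only for the fibers over irreducible curves.

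Several ingredients are borrowed from other settings. The use of multiplication by $N$ on the cohomology of an abelian scheme is classical; see \cite{DM}. The local torus actions, and their relation with hypertoric geometry, are studied by Dancso, McBreen and Shende \cite{DMS}. Formula \eqref{eq:E2} is a periodic analogue of the Stanley--Reisner description of hypertoric cohomology in \cite{HS}. Detecting equivariant classes on special strata is in the spirit of \cite{CS}. What we add is Proposition \ref{prop:inj}, and its use to invert a correspondence with integral coefficients.

Finally, the dimension count in Theorem \ref{thm:chow} is modeled on the usual one for small and semismall resolutions \cite{dCM}. For ordinary flops, the invertibility of the graph closure is due to Lee, Lin and Wang \cite{LLW}. Lemma \ref{lem:support} lets us run the count without a common contraction of $\J$ and $\J'$ and without a sequence of wall crossings between them. This is why the theorem applies to all the stability conditions of \cite{PT}.

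\end{document}
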